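\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ic}{\mathbf{i}}
\newcommand{\HYP}[1]{\ensuremath{(H#1)}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\title[A short proof of numerical stability for BSDEs]{A short proof of the numerical stability of the Euler scheme for BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

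\begin{document}

\begin{abstract}
In this paper, we give one short proof of the two sufficient conditions of Chassagneux and Richou for the numerical stability of the Euler scheme for Backward Stochastic Differential Equations (BSDEs). We project the scheme on the direction of its solution and obtain a single inequality. The multidimensional condition then comes from the equation of a ball, and the one-dimensional condition from the length of an interval. In dimension one, the argument also covers Gaussian increments. Finally, we shorten the Von Neumann analysis and correct a constant in it.
\end{abstract}

\maketitle

\noindent{\bf Key words:} BSDEs, Euler scheme, numerical stability, maximum principle.

\noindent{\bf MSC Classification:} 65C30, 60H35, 65M12.

\tableofcontents

\section{Introduction}

This paper is concerned with bounds for discretized BSDEs that do not depend on the time horizon. Given a $d$-dimensional Brownian motion $W$, a terminal condition $\xi$ and a driver $f:\R^m\times\R^{m\times d}\to\R^m$, the BSDE reads, see \cite{PP90},
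\begin{equation*}
\cY_t=\xi+\int_t^Tf(\cY_s,\cZ_s)\,\ud s-\int_t^T\cZ_s\,\ud W_s,\qquad 0\le t\le T.
\end{equation*}
Its Euler scheme \cite{Z04,BT04} on a grid $\pi=\{0=t_0<\dots<t_n=T\}$ starts from $Y_n=\xi$ and is given by
\begin{align}
Y_i&=\E_i\big[Y_{i+1}+h_i(1-\theta)f(Y_{i+1},Z_i)\big]+h_i\theta f(Y_i,Z_i),\label{eq Y}\\
Z_i&=\E_i\big[Y_{i+1}H_i'\big].\label{eq Z}
\end{align}
Here $h_i=t_{i+1}-t_i$, $\E_i$ is the conditional expectation at time $t_i$, the prime denotes transposition, and $H_i$ is $(W_{t_{i+1}}-W_{t_i})/h_i$ or an approximation of it. The scheme is called implicit for $\theta=1$ and pseudo-explicit for $\theta=0$.

Chassagneux and Richou \cite{CR15} asked when the bound $|Y_0|\le\|\xi\|_\infty$ holds for a monotone driver. Their main results, Propositions 2.1 and 2.2 of \cite{CR15}, are a sufficient condition for general $m$ and another one for $m=1$. Both are proved from a discrete It\^o formula for $|Y_i|^2$, in the manner of \cite{BDM02}. The first proof applies Young's inequality twice and tunes the two parameters. The second reworks the formula with a linearized driver, applies Young's inequality again, and ends with a product of discrete Girsanov weights.

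For $m=1$, one can also linearize the scheme itself. This is done in \cite{CR16} for the implicit scheme and by Lionnet \cite[Section 3.1]{L16} for the explicit one. These arguments are short, but they are scalar and they require a positive weight. Positivity does not give the whole range of time steps found in \cite{CR15}: for the explicit scheme with $f(y,z)=-y$, it stops at a step of $1$ instead of $2$. For $m>1$, later estimates such as those of \cite{LRS16} again square the scheme.

We prove both results of \cite{CR15}, with their constants, from one inequality. To show that $|Y_{i+1}|\le M$ implies $|Y_i|\le M$, we take the scalar product of \eqref{eq Y} with the direction $u$ of $Y_i$, and we measure $Y_{i+1}$ from the boundary point $Mu$. No It\^o formula, linearization or change of measure is needed, and there is no parameter to tune. Testing an equation against the outward normal of a convex set is a classical idea. It underlies the invariant sets of Weinberger \cite{W75} for parabolic systems and is close to the viability theory of \cite{BQR00} for continuous-time BSDEs. Our contribution is its use on the scheme. The proofs below rely on no result from the works cited.

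\subsection{A motivating example}\label{subse example}

Take $m=d=1$, $\theta=1$, a constant step $h$ and $f(y,z)=-ly+bz$ with $l\ge0$. Suppose that the $H_i$ have a common symmetric law and that each is independent of the past. Then $(1+hl)Y_i=\E_i[(1+hbH_i)Y_{i+1}]$. Over $\|\xi\|_\infty\le1$, the largest value of $|Y_0|$ is therefore $(\E|1+hbH_0|)^n/(1+hl)^n$, and it is reached when $\xi$ is the sign of $\prod_i(1+hbH_i)$. By symmetry, $\E|1+hbH_0|=\E[\max(1,\rho)]$ with $\rho=h|b||H_0|$. So $|Y_0|\le\|\xi\|_\infty$ holds for all bounded $\xi$ if and only if
\begin{equation}\label{eq exact}
\E\big[(\rho-1)^+\big]\le hl.
\end{equation}
Stability is thus decided by comparing a moment of one random variable $\rho$ with the dissipation $hl$. Both sufficient conditions will turn out to have this form.

\subsection{Main assumptions}

The setting is that of \cite{CR15}. Vectors and matrices carry the Euclidean norm, and $f(0,0)=0$. We consider the following conditions, where $L^Y,L^Z,l^Y\ge0$ are constants and the arguments are arbitrary.
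\begin{align*}
\HYP{fLy}&\qquad |f(y_1,z)-f(y_2,z)|\le L^Y|y_1-y_2|,\\
\HYP{fLz}&\qquad |f(y,z_1)-f(y,z_2)|\le L^Z|z_1-z_2|,\\
\HYP{fmy}&\qquad \ps{y_1-y_2}{f(y_1,z)-f(y_2,z)}\le-l^Y|y_1-y_2|^2.
\end{align*}
\emph{Throughout the paper, $\theta\in[0,1]$, \HYP{fLz} and \HYP{fmy} hold, and \HYP{fLy} holds if $\theta<1$.} We write $L_\theta:=(1-\theta)L^Y$, with $L_1:=0$.

\subsection{Definition: Numerical Stability}

Let $(\cF_{t_i})_{0\le i\le n}$ be any filtration, $\E_i:=\E[\,\cdot\,|\,\cF_{t_i}]$ and $h:=\max_ih_i$. The terminal condition $\xi$ is $\cF_T$-measurable. Each $H_i$ is an $\cF_{t_{i+1}}$-measurable vector of $\R^d$ such that, for a constant $\Lambda$,
\begin{equation}\label{eq H}
\E_i[H_i]=0\qquad\text{and}\qquad h_i\,\E_i\big[|H_i|^2\big]\le\Lambda.
\end{equation}
This includes all the schemes of \cite{CR15}, where $\theta\in\{0,1\}$ and the $H_i$ satisfy further conditions of independence and covariance. As in that paper, the scheme is assumed to be well-posed, so that $(Y_i,Z_i)$ is an adapted, square-integrable solution of \eqref{eq Y}--\eqref{eq Z}. Inequalities between random variables hold almost surely.

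\begin{Definition}
The scheme is \emph{stable on $\pi$} if $|Y_i|\le\|\xi\|_\infty$ for all $i$ and all bounded $\xi$. It is \emph{numerically stable} if, for some $h^*>0$, it is stable on every grid with $h\le h^*$. It is \emph{A-stable} if one can take $h^*=\infty$.
\end{Definition}

These are the notions of \cite{CR15}, except that we ask for the bound at every date and not only at $i=0$.

\section{Sufficient conditions for numerical stability}\label{se suff}

The role of $\rho$ in the example is now played by
\begin{equation*}
\rho_i:=h_i\big(L_\theta+L^Z|H_i|\big).
\end{equation*}
Fix $i<n$ and $M\ge0$. Let $u:=Y_i/|Y_i|$ on $\{Y_i\neq0\}$, and let $u$ be a fixed unit vector elsewhere. Then $u$ is $\cF_{t_i}$-measurable and $Y_i=|Y_i|u$. Set
\[
D:=Y_{i+1}-Mu.
\]

\begin{Lemma}\label{le step}
We have
\begin{equation}\label{eq step}
(1+\theta h_il^Y)\big(|Y_i|-M\big)\le\E_i\big[\ps{u}{D}+\rho_i|D|\big]-h_il^YM.
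\end{equation}
\end{Lemma}

\begin{proof}
Since $\E_i[H_i]=0$, we have $Z_i=\E_i[DH_i']$, hence $|Z_i|\le\E_i[|D||H_i|]$. By \HYP{fmy} and $f(0,0)=0$, we have $\ps{u}{f(ru,0)}\le-l^Yr$ for $r\ge0$. Taking $r=|Y_i|$, then $r=M$, and using the Lipschitz conditions, we get
\begin{align*}
\ps{u}{f(Y_i,Z_i)}&\le-l^Y|Y_i|+L^Z|Z_i|,\\
\ps{u}{f(Y_{i+1},Z_i)}&\le-l^YM+L^Y|D|+L^Z|Z_i|\qquad(\text{if }\theta<1).
\end{align*}
The scalar product of \eqref{eq Y} with $u$ therefore gives
\[
|Y_i|\le M+\E_i\big[\ps{u}{D}+\rho_i|D|\big]-h_il^Y\big(\theta|Y_i|+(1-\theta)M\big),
\]
which is \eqref{eq step}.
\end{proof}

To prove stability on $\pi$, it is thus enough to check that, for all $i<n$ and $M>0$,
\begin{equation}\label{eq goal}
|Y_{i+1}|\le M\quad\Longrightarrow\quad\E_i\big[\ps{u}{D}+\rho_i|D|\big]\le h_il^YM.
\end{equation}
Indeed, \eqref{eq step} and a backward induction then give $|Y_i|\le M$ for all $i$ and every $M>\|\xi\|_\infty$.

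\subsection{Multidimensional case}

The next statement contains Proposition 2.1 of \cite{CR15}.

\begin{Proposition}\label{pr multi}
For any $m\ge1$, the scheme is stable on $\pi$ if
\begin{equation}\label{eq multi}
\Big(\sqrt\Lambda\,L^Z+\sqrt h\,(1-\theta)L^Y\Big)^2\le2l^Y.
\end{equation}
\end{Proposition}

\begin{Remark}
The left-hand side of \eqref{eq multi} is nondecreasing in $h$. If the condition holds for some $h>0$, the scheme is therefore numerically stable with $h^*=h$. For $\theta=1$, it is then A-stable.
\end{Remark}

\begin{proof}[Proof of Proposition \ref{pr multi}]
The bound $|Y_{i+1}|\le M$ reads $|Mu+D|^2\le M^2$, that is, $\ps{u}{D}\le-|D|^2/(2M)$. Hence
\[
\ps{u}{D}+\rho_i|D|\le\rho_i|D|-\frac{|D|^2}{2M}\le\frac M2\,\rho_i^2.
\]
By Minkowski's inequality, \eqref{eq H} and \eqref{eq multi},
\[
\E_i[\rho_i^2]\le\big(h_iL_\theta+\sqrt{\Lambda h_i}\,L^Z\big)^2\le2h_il^Y.
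\]
This proves \eqref{eq goal}.
\end{proof}

\begin{Remark}
The proof in \cite{CR15} passes through the estimate $|Y_i|^2\le\E_i[|Y_{i+1}|^2]$, which we also recover. The proof of Lemma \ref{le step} is unchanged for the $\cF_{t_i}$-measurable radius $M:=\E_i[|Y_{i+1}|^2]^{1/2}$. On $\{M>0\}$, we then have $\E_i[\ps{u}{D}]=-\E_i[|D|^2]/(2M)$, and on $\{M=0\}$ we have $D=0$. The computation above again gives $|Y_i|\le M$.
\end{Remark}

\subsection{One-dimensional case}

When $m=1$, the ball is an interval and the bound on $\ps{u}{D}$ becomes linear in $|D|$. Part (ii) below contains Proposition 2.2 of \cite{CR15}.

\begin{Proposition}\label{pr uni}
Let $m=1$.
\begin{enumerate}[(i)]
\item The scheme is stable on $\pi$ if
\begin{equation}\label{eq moment}
2\,\E_i\big[(\rho_i-1)^+\big]\le h_il^Y,\qquad0\le i<n.
\end{equation}
\item In particular, assuming $l^Y>0$ when $\theta<1$, it is stable on $\pi$ if
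\begin{equation}\label{eq uni}
h\left[\frac{(1-\theta)^2(L^Y)^2}{2l^Y}+L^Z\max_{0\le i<n}|H_i|\right]\le1,
\end{equation}
where the fraction is read as $0$ when $\theta=1$.
\end{enumerate}
\end{Proposition}

\begin{Remark}
Condition \eqref{eq moment} does not require $H_i$ to be bounded. In the example of Section \ref{subse example}, it differs from the necessary and sufficient condition \eqref{eq exact} only by the factor $2$.
\end{Remark}

\begin{proof}[Proof of Proposition \ref{pr uni}]
(i) Here $u=\pm1$, so $|Y_{i+1}|\le M$ gives $uD=uY_{i+1}-M\in[-2M,0]$. Hence
\[
uD+\rho_i|D|=(\rho_i-1)|D|\le2M(\rho_i-1)^+,
\]
and \eqref{eq goal} follows from \eqref{eq moment}.

(ii) If $\theta=1$, \eqref{eq uni} gives $\rho_i\le1$. If $\theta<1$, it gives
\[
\rho_i-1\le h_i\Big(L_\theta-\frac{L_\theta^2}{2l^Y}\Big)\le\frac{h_il^Y}2,
\]
because $(L_\theta-l^Y)^2\ge0$. In both cases \eqref{eq moment} holds.
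\end{proof}

This completes the proof of the two main results of \cite{CR15}. For Brownian increments and $L^Z>0$, condition \eqref{eq uni} never holds, and \eqref{eq multi} requires $d(L^Z)^2\le2l^Y$. Condition \eqref{eq moment} removes this restriction.

\begin{Corollary}
Let $m=1$, $l^Y>0$ and $H_i=(W_{t_{i+1}}-W_{t_i})/h_i$, in the Brownian filtration. Then the scheme is numerically stable, whatever the value of $L^Z$. More precisely, it is stable on $\pi$ if
\[
h\Big(\sqrt{d+1}\,L^Z+\sqrt h\,L_\theta\Big)^4\le4l^Y.
\]
\end{Corollary}

\begin{proof}
From $r^4+4\ge4r^2\ge8r-4$ we get $2(r-1)^+\le r^4/4$. Moreover, $\E_i[|H_i|^4]=d(d+2)/h_i^2\le(d+1)^2/h_i^2$. By Minkowski's inequality, the left-hand side of \eqref{eq moment} is then at most $\frac14h_i^2\big(\sqrt{d+1}\,L^Z+\sqrt{h_i}\,L_\theta\big)^4\le h_il^Y$.
\end{proof}

The assumption $l^Y>0$ cannot be dropped: for Gaussian $H_0$, $l=0$ and $b\ne0$, condition \eqref{eq exact} fails for every $h$.

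\section{Von Neumann stability analysis}

The necessary conditions of \cite{CR15} can also be obtained in a few lines, for all $\theta$ at once. This section is independent of Section \ref{se suff}. We take $m=1$, a constant step $h$, the Brownian filtration, $H_i=(W_{t_{i+1}}-W_{t_i})/h$ and
\[
f(y,z)=ay+\sum_{\ell=1}^db_\ell z^\ell,\qquad a\le0,\quad b\in\R^d.
\]
Following \cite{CR15}, the scheme is called \emph{VN stable} if $|Y_0|\le1$ for all the complex terminal conditions $\xi=e^{\ic\ps{k}{W_T}}$, $k\in\R^d$.

\begin{Proposition}\label{pr VN}
Set $A:=(1+(1-\theta)ah)^2$, $B:=h|b|^2$ and $C:=(1-\theta ah)^2$. The scheme is VN stable if and only if
\[
B\le A\le C,\qquad\text{or}\qquad B>A\ \text{ and }\ Be^{A/B-1}\le C.
\]
\end{Proposition}

\begin{proof}
If $Y_{i+1}=c\,e^{\ic\ps{k}{W_{t_{i+1}}}}$ for a constant $c$, then $\E_i[Y_{i+1}]=c\,e^{-h|k|^2/2}e^{\ic\ps{k}{W_{t_i}}}$ and $Z_i=\ic k'\,\E_i[Y_{i+1}]$. By induction, $Y_0=\lambda(k)^n$ with
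\[
\lambda(k):=\frac{1+(1-\theta)ah+\ic h\ps{b}{k}}{1-\theta ah}\,e^{-h|k|^2/2}.
\]
For a given $x=h|k|^2$, the modulus of $\lambda(k)$ is largest when $k$ is parallel to $b$. So $C\sup_k|\lambda(k)|^2=\sup_{x\ge0}(A+Bx)e^{-x}$. The derivative of the last function is $(B-A-Bx)e^{-x}$. Its maximum is therefore $A$ if $B\le A$, and $Be^{A/B-1}$ otherwise.
\end{proof}

\begin{Remark}
For $\theta=1$ and $\theta=0$, these are the criteria of Propositions 3.1 and 3.2 in the arXiv version of \cite{CR15}, with $|b|$ in place of the quantity $|b|_\infty:=\max(|b^+|,|b^-|)$ used there, where $b^\pm$ are the coordinatewise positive and negative parts. The two agree if all the $b_\ell$ have the same sign, in particular if $d=1$. Otherwise $|b|$ is the correct constant, since the computation leading to $|b|_\infty$ only takes into account frequencies with nonnegative coordinates. For example, let $a=0$, $h=1$ and $b=(1,-1)$. Then $h|b|_\infty^2=1$, which would indicate stability, but $|\lambda(b/2)|^2=2/\sqrt e>1$.
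\end{Remark}

\section{Numerical illustration}

We compare the conditions on the trinomial tree used in \cite{CR15}, for which $hH_i$ takes each of the values $\pm\sqrt{3h}$ with probability $1/6$, and the value $0$ otherwise. Let $\theta=1$ and $f(y,z)=-3y+5z$, and put $r:=5\sqrt{3h}$. Then $\E[(\rho_i-1)^+]=(r-1)^+/3$ and $hl^Y=r^2/25$. Condition \eqref{eq multi} fails for every $h$. The other conditions are solved explicitly below, with rounded endpoints.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Condition & In terms of $r$ & Time steps\\
\hline
\eqref{eq uni}, from \cite{CR15} & $r\le1$ & $h\le0.0133$\\
\eqref{eq moment} & $50(r-1)\le3r^2$ & $h\le0.0152$ or $h\ge3.244$\\
\eqref{eq exact}, exact & $25(r-1)\le3r^2$ & $h\le0.0180$ or $h\ge0.686$\\
\hline
\end{tabular}
\end{center}

In particular, \eqref{eq moment} detects that the implicit scheme becomes stable again for large time steps.

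\end{document}
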